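\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\reals}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\LG}{\mathcal L_{\mathcal G}}
\newcommand{\Wo}{\mathring W_p^1}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\normalsize\bf A short proof of the multiplicity of positive solutions\\
concentrating on curves for the $p$-Laplacian in a spherical layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

An elliptic problem that is invariant under all rotations may have many positive solutions with less symmetry. The standard example is
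\begin{equation}\label{problem}
 -\Delta_p u=u^{q-1}\quad\mbox{in }\Omega_R;\qquad u>0\quad\mbox{in }\Omega_R;\qquad u=0\quad\mbox{on }\partial\Omega_R
\end{equation}
in the layer $\Omega_R=\{x\in\reals^n: R-1<|x|<R+1\}$ of large radius $R$. Here $1<p<q<\infty$, $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, and solutions are understood in the weak sense in $\Wo(\Omega_R)$. Two solutions are called equivalent if an orthogonal transformation takes one to the other. We put $p_N^*=\frac{Np}{N-p}$ for $p<N$ and $p_N^*=\infty$ for $p\ge N$.

Coffman \cite{Cof} discovered, for $n=p=2$, that the number of nonequivalent solutions tends to infinity with $R$. For $p=2$ and subcritical $q$ this was extended to $n\ge4$ by Li \cite{Li} and to $n=3$ by Byeon \cite{By1}; see also \cite{By2,CW}. For general $p$ and $q<p_n^*$ we refer to Nazarov \cite{Naz} and Kolonitskii \cite{Kol1}. These solutions concentrate near finite sets. They are found as global or local minimizers of the quotient
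$$
 J[u]=\|\nabla u\|_p^p\big/\|u\|_q^p
$$
among functions with a prescribed symmetry. In \cite{Kol2} Kolonitskii reached the larger range $p<q<p_{n-1}^*$, for $n=4$ and $n\ge6$, by constructing solutions that concentrate on unions of circles. His proof, which is the only one known to us, rests on concentration-compactness. The possible concentration sequences are separated, counted and located, and their masses are then compared in a finite-dimensional extremal problem. The cases $n=4$, $n=6$ and $n\ge7$ are distinguished.

We give a shorter proof of all the existence and multiplicity theorems of \cite{Kol2}. The whole analysis of concentration sequences is replaced by one inequality for partitions of unity (Lemma \ref{localization}), which is used twice. The first application shows that $J$ increases by a factor close to $2^{1-p/q}$ when a function is moved slightly off the chosen orbit. The second one converts this gap, at a fixed $R$, into the bound $C/\rho$ for the mass of a minimizer outside the $\rho$-neighbourhood of the orbit. This single bound yields both the equation and the concentration. The other orbits of the group need not be classified, and all dimensions are treated together.

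Several ingredients are borrowed. The symmetry groups, the passage to profiles and their symmetrization come from \cite{Kol2}. The constraint on the mass away from an orbit is used there too, and the idea goes back to \cite{By1}; as in Enin \cite{En}, we simply take the permitted mass small. Partitions with $\sum\chi_i^p=1$ are familiar from the IMS formula \cite{CFKS} and from the work on best Sobolev constants \cite{Aub,HV}, and our use of the H\"older inequality is that of Lions' vanishing lemma \cite[Lemma I.1]{Lio}.

\medskip
The paper has four sections. The localization inequality is proved in Section 1. In Section 2 we compare the spherical layer with a flat one. Solutions are constructed in Section 3 for a general group, and in Section 4 we specify the groups and deduce multiplicity.

We use the following notation. Throughout, $n\ge4$, $p<q<p_{n-1}^*$, $R>2$ and
$$
 \theta=1-\frac pq\in(0,1).
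$$
The unit sphere of $\reals^n$ is $\Sph$, and $\dist_\Sph$ is the geodesic distance on it. For a closed subgroup $\G\subset\mathcal O(n)$, the subspace of $\G$-invariant functions in $\Wo(\Omega_R)$ is $\LG$. Norms and the quotient $J$ are taken over the domain of the function in question. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $n,p,q$, the group and the chosen orbit. The same applies to the words ``$R$ is large''.

\section{Auxiliary lemmas}

Let $V$ be a Euclidean space of dimension $n-2$, and let $B_r$ be its open ball of radius $r$ centered at the origin. We write $(t,y)$ for the points of the flat layer $\Sigma=(-1,1)\times V$, and put $\Sigma_r=(-1,1)\times B_r$. Integration along the segments crossing the layer gives the Friedrichs inequality
\begin{equation}\label{friedrichs}
 \|u\|_p\le C\|\nabla u\|_p,\qquad u\in\Wo(D),\quad D=\Sigma\ \mbox{ or }\ D=\Omega_R.
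\end{equation}
The constant is independent of $R$, since the weight $|x|^{n-1}$ varies in $\Omega_R$ by a factor of at most $3^{n-1}$. By \eqref{friedrichs} and the Sobolev inequality in dimension $n-1$,
$$
 S:=\inf\big\{J[v]:\ v\in\Wo(\Sigma),\ v\ne0\big\}>0.
$$

We recall the P\'olya--Szeg\H o inequality for Steiner symmetrization.

\begin{proposition}[\cite{BS,Cap}]\label{steiner}
 Let $w\in W_p^1(\reals\times V)$ be nonnegative and compactly supported, and let $w^*(t,\cdot)$ be the symmetric decreasing rearrangement of $w(t,\cdot)$. Then $w^*\in W_p^1(\reals\times V)$, $\|w^*\|_q=\|w\|_q$ and $\|\nabla w^*\|_p\le\|\nabla w\|_p$.
\end{proposition}

Applying this to $|w|$ with $w\in C_0^\infty(\Sigma)$, and then mollifying with a radial kernel, we find that
\begin{equation}\label{radial}
 S=\inf\big\{J[w]:\ w\in C_0^\infty(\Sigma),\ w\ne0,\ w=w(t,|y|)\big\}.
\end{equation}

The next lemma is our main tool. Note that an ordinary finite partition of unity $\{\psi_i\}$ produces functions $\chi_i=\psi_i/(\sum_j\psi_j^p)^{1/p}$ with the same supports and with $\sum\chi_i^p=1$. They are Lipschitz if the $\psi_i$ are.

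\begin{lemma}[Localization]\label{localization}
 Let $D=\Sigma$ or $D=\Omega_R$, and let $u\in\Wo(D)$, $\|u\|_q=1$. Let $\chi_i:D\to[0,1]$ be finitely many Lipschitz functions such that $\sum\chi_i^p=1$ and $\sum|\nabla\chi_i|\le\eta$ a.e. on $\{u\ne0\}$. Suppose that positive numbers $s_i$, $m_i$ satisfy
 $$
  \|\nabla(\chi_iu)\|_p^p\ge s_i\|\chi_iu\|_q^p,\qquad\int_{\{\chi_i>0\}}|u|^q\le m_i.
 $$
 Then
 $$
  \sum_i s_i\,m_i^{-\theta}\int_D\chi_i^p|u|^q\le(1+C\eta)^pJ[u].
 $$
\end{lemma}

\begin{proof}
 By the H\"older inequality,
 $$
  \int_D\chi_i^p|u|^q=\int_{\{\chi_i>0\}}|\chi_iu|^p\,|u|^{q-p}\le\|\chi_iu\|_q^p\,m_i^\theta\le s_i^{-1}m_i^\theta\,\|\nabla(\chi_iu)\|_p^p.
 $$
 The triangle inequality in $\ell_p$ gives $\big(\sum|\nabla(\chi_iu)|^p\big)^{1/p}\le|\nabla u|+\eta|u|$ a.e. Hence, by \eqref{friedrichs},
 \[
  \sum_i\|\nabla(\chi_iu)\|_p^p\le\big(\|\nabla u\|_p+\eta\|u\|_p\big)^p\le(1+C\eta)^p\|\nabla u\|_p^p.\qedhere
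 \]
\end{proof}

\begin{lemma}\label{flatgap}
 Let a group $\Hh$ act orthogonally on $V$, with $0$ as the only vector fixed by the whole group. Let $v\in\Wo(\Sigma)$, $v\ne0$, be $\Hh$-invariant in $y$ and vanish for $|y|<\rho$. Then
 $$
  J[v]\ge2^\theta S\,(1+C/\rho)^{-p}.
 $$
\end{lemma}

\begin{proof}
 Let $\|v\|_q=1$. Every unit vector of $V$ is moved by some element of $\Hh$. By compactness, $V\setminus\{0\}$ is therefore covered by finitely many open cones $K_i$ such that $h_iK_i\cap K_i=\emptyset$ for some $h_i\in\Hh$. The integrals of $|v|^q$ over $\{y\in K_i\}$ and $\{y\in h_iK_i\}$ are equal, so neither exceeds $\frac12$.

 Take $0$-homogeneous functions $\chi_i(y)\ge0$, Lipschitz on the unit sphere and vanishing outside $K_i$, with $\sum\chi_i^p=1$. Cut them off inside $B_\rho$, where $v=0$. For $|y|\ge\rho$ we have $\sum|\nabla\chi_i|\le C/\rho$, and it remains to apply Lemma \ref{localization} with $s_i=S$ and $m_i=\frac12$.
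\end{proof}

\section{Profiles of invariant functions}

In this section and the next one, $\G$ is a closed subgroup of $\mathcal O(n)$ such that
\begin{itemize}
 \item[(A)] $\G$ has no finite orbit on $\Sph$.
\end{itemize}
Let $e\in\Sph$. The compact Lie group $\G$ has finitely many components, so by (A) its Lie algebra contains a skew-symmetric matrix $A$ with $|Ae|=1$. Put $V=\{e,Ae\}^\perp$ and
$$
 F(\sigma,\xi)=\exp(\sigma A)\Big(e\cos|\xi|+\xi\,\frac{\sin|\xi|}{|\xi|}\Big)\in\Sph,\qquad\sigma\in\reals,\ \xi\in V.
$$
For $u\in\LG$ the function
$$
 v(t,y)=u\big((R+t)\,F(s/R,\,y/R)\big)
$$
does not depend on $s$. We call it the {\bf profile} of $u$ at $e$.

\begin{lemma}\label{profile}
 Let $r$ be small and $R$ large. Let $I$ be an interval such that $F$ is injective on $I\times B_r$, and put $Q=\{x\in\Omega_R: x/|x|\in F(I\times B_r)\}$. Then the profile $v$ of any $u\in\LG$ belongs to $W_p^1(\Sigma_{rR})$, vanishes for $t=\pm1$, and
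 \begin{align*}
  \int_Q|u|^q&=\big(1+O(r+R^{-1})\big)\,|I|R\int_{\Sigma_{rR}}|v|^q,\\
  \int_Q|\nabla u|^p&=\big(1+O(r+R^{-1})\big)\,|I|R\int_{\Sigma_{rR}}|\nabla v|^p.
 \end{align*}
\end{lemma}

\begin{proof}
 The pull-back of the metric of $\Sph$ by $F$ is smooth. It does not depend on $\sigma$, because $\exp(\sigma A)$ is an isometry, and it equals $d\sigma^2+|d\xi|^2$ at $\xi=0$. Thus for $x=(R+t)F(s/R,y/R)$, $|t|<1$, $|y|<rR$, we have, in the sense of quadratic forms,
 $$
  |dx|^2=dt^2+(1+t/R)^2\big(1+O(r)\big)\big(ds^2+|dy|^2\big).
 $$
 So this change of variables preserves volumes and lengths of gradients up to factors $1+O(r+R^{-1})$. Integration in $s$ contributes the factor $|I|R$.
\end{proof}

The following consequence is known (see \cite{HV,Kol2}), but the proof takes only a few lines.

\begin{corollary}\label{embedding}
 There is $c_0>0$ such that, for all large $R$, the space $\LG$ is compactly embedded in $L_q(\Omega_R)$ and
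 $$
  \|\nabla u\|_p^p\ge c_0R^\theta\|u\|_q^p,\qquad u\in\LG.
 $$
\end{corollary}

\begin{proof}
 Given $e\in\Sph$, fix a small $r$ such that $F$ is a diffeomorphism of $I\times B_r$, $I=(-r,r)$, onto a neighbourhood of $e$. Define $Q'$ in the same way as $Q$, with $B_{r/2}$ in place of $B_r$. Take $\zeta\in C_0^\infty(B_{rR})$ with $\zeta=1$ on $B_{rR/2}$ and $|\zeta|,|\nabla\zeta|\le1$. Then $\zeta(y)v\in\Wo(\Sigma_{rR})$. By Lemma \ref{profile} and \eqref{friedrichs},
 $$
  \|u\|_{L_q(Q')}^p\le CR^{p/q}\|\zeta v\|_q^p,\qquad S\|\zeta v\|_q^p\le\|\nabla(\zeta v)\|_p^p\le CR^{-1}\|\nabla u\|_p^p.
 $$
 Hence $\|u\|_{L_q(Q')}^p\le CR^{-\theta}\|\nabla u\|_p^p$. The restriction map $\LG\to L_q(Q')$ is compact, by the Rellich theorem in the bounded $(n-1)$-dimensional domain $\Sigma_{rR}$. Finally, $\Sph$ is covered by finitely many sets $F(I\times B_{r/2})$, and this cover does not depend on $R$.
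\end{proof}

From now on $e$ is a fixed point of $\Sph$ with the following property:
\begin{itemize}
 \item[(B)] the orbit $\Gamma=\G e$ is one-dimensional, and $0$ is the only vector of $V$ fixed by the stabilizer $\Hh=\{h\in\G: he=e\}$.
\end{itemize}
Here $V$ is the normal space to $\Gamma$ in $\Sph$ at $e$, so it is preserved by $\Hh$. Since $hF(0,\xi)=F(0,h\xi)$ for $h\in\Hh$, profiles at $e$ are $\Hh$-invariant. Let $\ell$ be the total length of $\Gamma$. We put
$$
 d(x)=R\,\dist_\Sph\big(x/|x|,\Gamma\big),\qquad\Lambda_R=S\,(\ell R)^\theta,\qquad\lambda=2^{\theta/3}.
$$
The function $d$ is $\G$-invariant, and $|\nabla d|\le2$ in $\Omega_R$.

\begin{lemma}[Energy gap]\label{gap}
 There are $\varkappa>0$ and $\rho_0\ge1$ such that for all large $R$:
 \begin{enumerate}
  \item some nonzero $u\in\LG$ vanishing on $\{d\ge\varkappa R\}$ satisfies $J[u]\le\lambda\Lambda_R$;
  \item every nonzero $u\in\LG$ vanishing outside $\{\rho_0\le d\le2\varkappa R\}$ satisfies $J[u]\ge\lambda^2\Lambda_R$.
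 \end{enumerate}
\end{lemma}

\begin{proof}
 The orbit $\Gamma$ consists of finitely many disjoint closed curves of the same length $L$, which are permuted transitively by $\G$. The curve through $e$ is $\exp(\sigma A)e$, $0\le\sigma<L$, and its normal spaces are $\exp(\sigma A)V$. Let $\varkappa$ be small. By the tubular neighbourhood theorem, the $3\varkappa$-neighbourhoods of the curves in $\Sph$ are disjoint, $F$ maps $[0,L)\times B_{3\varkappa}$ bijectively onto one of them, and $\dist_\Sph(F(\sigma,\xi),\Gamma)=|\xi|$ there. In other words, $d=|y|$.

 Let $u\in\LG$ be nonzero and vanish on $\{d>2\varkappa R\}$. Its profile $v$, taken on $\Sigma_{3\varkappa R}$ and extended by zero, lies in $\Wo(\Sigma)$. All $\ell/L$ tubes contribute equally to the integrals in $J[u]$, so Lemma \ref{profile} gives
 \begin{equation}\label{comparison}
  J[u]=\big(1+O(\varkappa+R^{-1})\big)(\ell R)^\theta J[v].
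 \end{equation}

 Note that $1<\lambda<\lambda^2<2^\theta$. By \eqref{radial}, we can fix $w=w(t,|y|)\in C_0^\infty(\Sigma)$ with $J[w]<\lambda S$. We also fix $\rho_0\ge1$ such that the lower bound of Lemma \ref{flatgap} for $\rho=\rho_0$ is greater than $\lambda^2S$. Then we fix $\varkappa$ so small that, for large $R$, the factor $1+O(\varkappa+R^{-1})$ does not affect these two strict inequalities.

 Statement 2 now follows from \eqref{comparison} and Lemma \ref{flatgap}. For statement 1 take $u(x)=w(|x|-R,d(x))$. This function belongs to $\LG$, and for large $R$ it vanishes on $\{d\ge\varkappa R\}$ and has profile $w$.
\end{proof}

\section{Construction of solutions}

Fix $\delta\in(0,1)$ so small that $c_0\delta^{-\theta}\ge\lambda^2S\ell^\theta$, that is,
\begin{equation}\label{delta}
 c_0R^\theta\,\delta^{-\theta}\ge\lambda^2\Lambda_R\quad\mbox{for all }R.
\end{equation}
For large $R$ we consider
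$$
 X_R=\Big\{u\in\LG:\ \|u\|_q=1,\ \int_{\{d\ge\varkappa R\}}|u|^q\le\delta\Big\},\qquad\mu_R=\inf_{X_R}J.
$$
By Lemma \ref{gap} and Corollary \ref{embedding}, the set $X_R$ is nonempty and sequentially weakly closed, and
\begin{equation}\label{level}
 0<\mu_R\le\lambda\Lambda_R.
\end{equation}
On $X_R$ we have $J[u]=\|\nabla u\|_p^p$, so the infimum is attained at some $u_R$. Passing to $|u_R|$, we may assume that $u_R\ge0$.

\begin{lemma}\label{decay}
 If $R$ is large and $\rho_0\le\rho\le\varkappa R/2$, then
 $$
  \int_{\{d\ge2\rho\}}u_R^q\le\frac C\rho.
 $$
\end{lemma}

\begin{proof}
 Fix Lipschitz functions $f,g:\reals\to[0,1]$ with $f^p+g^p=1$, $f=1$ on $(-\infty,1]$ and $f=0$ on $[2,\infty)$. Since $2\rho\le\varkappa R$, the $\G$-invariant functions
 $$
  \chi_1=f\Big(\frac d\rho\Big),\qquad\chi_2=g\Big(\frac d\rho\Big)f\Big(\frac d{\varkappa R}\Big),\qquad\chi_3=g\Big(\frac d{\varkappa R}\Big)
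 $$
 satisfy $\sum\chi_i^p=1$ and $\sum|\nabla\chi_i|\le C/\rho$. We apply Lemma \ref{localization} to $u_R$ with the following constants.
 \begin{enumerate}
  \item The function $\chi_1u_R$ vanishes on $\{d\ge\varkappa R\}$, so it is a multiple of an element of $X_R$. We take $s_1=\mu_R$, $m_1=1$.
  \item The function $\chi_2u_R$ vanishes outside $\{\rho_0\le d\le2\varkappa R\}$. By Lemma \ref{gap}, we can take $s_2=\lambda^2\Lambda_R$, $m_2=1$.
  \item The set $\{\chi_3>0\}$ lies in $\{d\ge\varkappa R\}$. By Corollary \ref{embedding} and the definition of $X_R$, we can take $s_3=c_0R^\theta$, $m_3=\delta$.
 \end{enumerate}
 By \eqref{delta} and \eqref{level}, $s_im_i^{-\theta}\ge\lambda\mu_R$ for $i=2,3$. So, with $b=\int(\chi_2^p+\chi_3^p)u_R^q$, we obtain
 $$
  \mu_R(1-b)+\lambda\mu_Rb\le(1+C/\rho)^p\mu_R.
 $$
 As $\rho\ge1$, this gives $(\lambda-1)b\le C/\rho$. It remains to note that $\chi_2^p+\chi_3^p=1$ on $\{d\ge2\rho\}$.
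\end{proof}

\begin{thm}\label{general}
 Let $\G$ and $\Gamma$ satisfy {\rm(A)} and {\rm(B)}, and let $1<p<q<p_{n-1}^*$. Then for all large $R$ problem \eqref{problem} has a $\G$-invariant weak solution $U_R$ such that
 \begin{equation}\label{concentration}
  \int_{\{\dist(x,R\Gamma)\ge\rho\}}U_R^q\le\frac C\rho\int_{\Omega_R}U_R^q<\infty\qquad\mbox{for all }\rho>0.
 \end{equation}
\end{thm}

\begin{proof}
 Lemma \ref{decay} with $\rho=\varkappa R/2$ gives $\int_{\{d\ge\varkappa R\}}u_R^q\le C/R<\delta$ for large $R$. Thus every element of $\LG$ close to $u_R$ belongs to $X_R$ after normalization, and $u_R$ is a local minimizer of $J$ in $\LG$. Consequently,
 \begin{equation}\label{euler}
  \int_{\Omega_R}|\nabla u_R|^{p-2}\nabla u_R\cdot\nabla h=\mu_R\int_{\Omega_R}u_R^{q-1}h\qquad\mbox{for all }h\in\LG.
 \end{equation}
 We remove the symmetry of $h$ by the averaging argument of \cite{Pal}. Let $0\le h\in\Wo(\Omega_R)$. Since $u_R$ is invariant, neither side of \eqref{euler} changes when $h$ is replaced by $h\circ\gamma$, $\gamma\in\G$. Hence neither side changes when $h$ is replaced by its Haar average $\int_\G h\circ\gamma\,d\gamma\in\LG$: the left side is a bounded linear functional of $h$, and the Tonelli theorem applies on the right. So \eqref{euler} holds for such $h$, and by linearity for all $h\in\Wo(\Omega_R)$.

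 It follows that $U_R=\mu_R^{1/(q-p)}u_R$ satisfies $-\Delta_pU_R=U_R^{q-1}$. A nonnegative, nonzero weak supersolution of the $p$-Laplace equation in a connected domain is positive, by the weak Harnack inequality \cite{Tru}. Thus $U_R$ solves \eqref{problem}.

 By Lemma \ref{decay}, $\int_{\{d\ge\rho\}}u_R^q\le C/\rho$ for $2\rho_0\le\rho\le\varkappa R$. With a larger $C$ this holds for all $\rho>0$, because $\|u_R\|_q=1$ and $d\le\pi R$. Since $\dist(x,R\Gamma)\le1+d(x)$ in $\Omega_R$, we get \eqref{concentration} for $\rho\ge2$. For $\rho<2$ it is trivial.
\end{proof}

\section{Symmetry groups. Multiplicity of solutions}

Let $n=2m+m_0$, where $m\ge2$ and either $m_0=0$ or $m_0\ge2$. We identify $\reals^n$ with $\mathbb C^m\times\reals^{m_0}$. Following \cite{Kol2}, for $k\in\mathbb N$ we consider the compact group $\G_k$ of all maps
$$
 (z_1,\dots,z_m;x')\mapsto\big(e^{i\varphi}\omega_1z_{\tau(1)},\dots,e^{i\varphi}\omega_mz_{\tau(m)};Tx'\big),
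$$
where $\varphi\in\reals$, $\omega_j^k=1$, $\tau$ is a permutation and $T\in\mathcal O(m_0)$. For $1\le l\le m$ let $M_l\in\Sph$ be the point with $z_1=\dots=z_l=l^{-1/2}$ and all other coordinates equal to zero. Its orbit $\Gamma_{k,l}=\G_kM_l$ is a union of $\binom ml k^{l-1}$ disjoint great circles. Indeed, a circle is determined by the positions of the $l$ nonzero coordinates and by their ratios, which are $k$-th roots of unity.

\begin{lemma}\label{groups}
 The group $\G_k$ satisfies {\rm(A)}. If $k\ge2$ or $l=m$, the point $M_l$ satisfies {\rm(B)}.
\end{lemma}

\begin{proof}
 Let $(z;x')\in\Sph$. If $z\ne0$, the orbit contains the circle $(e^{i\varphi}z;x')$. If $z=0$, then $m_0\ge2$ and the orbit is the unit sphere of $\reals^{m_0}$. This proves (A).

 At the point $M_l$ we have $V=\{M_l,iM_l\}^\perp=\{(z;x'):z_1+\dots+z_l=0\}$. Let $(z;x')\in V$ be fixed by the stabilizer of $M_l$. Permutations of the first $l$ coordinates give $z_1=\dots=z_l$, so these coordinates vanish. For $j>l$, multiplication of $z_j$ by $e^{2\pi i/k}\ne1$ gives $z_j=0$. The map $x'\mapsto-x'$ gives $x'=0$.
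\end{proof}

Combining this lemma with Theorem \ref{general}, we arrive at the existence theorem.

\begin{thm}\label{existence}
 Let $1<p<q<p_{n-1}^*$, and let $k\ge2$ or $l=m$. There is $R_0=R_0(n,m,l,k,p,q)$ such that for $R>R_0$ problem \eqref{problem} has a $\G_k$-invariant weak solution which concentrates on $R\,\Gamma_{k,l}$ in the sense of \eqref{concentration}.
\end{thm}

\begin{thm}\label{multiplicity}
 Let $n=4$ or $n\ge6$, $1<p<\infty$ and $p<q<p_{n-1}^*$. For every $K\in\mathbb N$ there is $R_0=R_0(n,p,q,K)$ such that for $R>R_0$ problem \eqref{problem} has at least $K$ pairwise nonequivalent positive solutions.
\end{thm}

\begin{proof}
 Take $m=l=2$ and $m_0=n-4$. Then $\Gamma_k:=\Gamma_{k,2}$ has exactly $k$ connected components. For large $R$ and $k=1,\dots,K$ let $U_{k,R}$ be the solutions from Theorem \ref{existence}. Let $\nu_{k,R}$ be the image of the probability measure $U_{k,R}^q\,dx/\|U_{k,R}\|_q^q$ under the map $x\mapsto x/|x|$. Any weak limit point of $\nu_{k,R}$ as $R\to\infty$ is a $\G_k$-invariant probability measure on $\Sph$, and by \eqref{concentration} its support lies in $\Gamma_k$. Since $\Gamma_k$ is a single orbit, the support is exactly $\Gamma_k$.

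 Suppose that $U_{k,R_j}=U_{k',R_j}\circ\gamma_j$ for some $R_j\to\infty$ and $\gamma_j\in\mathcal O(n)$. Along a subsequence, $\gamma_j\to\gamma$ and both $\nu_{k,R_j}$ and $\nu_{k',R_j}$ converge weakly. Then $\gamma$ takes the first limit to the second, so $\gamma\Gamma_k=\Gamma_{k'}$ and $k=k'$. Hence $U_{1,R},\dots,U_{K,R}$ are pairwise nonequivalent for all large $R$.
\end{proof}

\begin{remark}
 In the numbering of the arXiv version of \cite{Kol2}, Theorem \ref{multiplicity} gives Theorems 4.2 and 6.2 of that paper. Theorem \ref{existence} gives its Theorems 4.1 and 6.1 (for $m=l=2$) and its Theorems 7.1 and 7.2 (for general $m$ and $l$), with the additional rate $C/\rho$. The dimension $n=5$ is excluded here, as it is there: condition {\rm(A)} fails for $m_0=1$.
\end{remark}

\end{document}
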